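\documentclass{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\kbar}{\overline k}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title[Frobenius divisors and a class number formula]{Frobenius divisors and a class number formula for superelliptic Jacobians over global function fields}
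\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of $y^r=h(x)h(t/x)$ over $K=\F_{q^2}(t^{1/d})$, where $r$ is prime, $r\mid d\mid q+1$, and $h\in\F_q[x]$ is irreducible of odd degree $n$ prime to $r$, with $h(0)\ne0$. We show that $J(K)$ has rank $(r-1)(nd-2)$, and we give equations for divisors that generate a subgroup $V$ of finite index. The Tate--Shafarevich group has order $q^e[J(K):V]^2$ for an explicit integer $e$, which is zero for hyperelliptic curves. The formula holds although the $L$-function need not be supersingular. For these $h$, this answers questions of Berger, Hall, Pannekoek, Park, Pries, Sharif, Silverberg, and Ulmer, who treated $n=1$. In every genus and every odd characteristic, we also obtain a Jacobian of unbounded rank in a Kummer tower, with an explicit rational basis of its Mordell--Weil group at infinitely many layers.
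\end{abstract}
\maketitle

\section*{Introduction}

Jacobians of any fixed dimension over $\F_p(t)$ can have arbitrarily large rank \cite{U07}. In a few families much more is known: one can write down a subgroup of finite index in the Mordell--Weil group, and the square of its index is the order of the Tate--Shafarevich group. This is an analogue of the class number formula for cyclotomic units. In the examples of \cite{U14} and \cite{B+}, the $L$-function is a power of a single linear factor, and the proofs use this to evaluate its leading coefficient.

Our aim is to prove such a formula for curves that depend on arbitrarily many parameters and whose $L$-functions have no closed form. The leading coefficient is then a product of discriminants of Frobenius polynomials, which we cannot evaluate. We construct divisors whose regulator contains the same product, so that it cancels from the formula of Birch and Swinnerton-Dyer (BSD).

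This falls short of the two central problems of the subject, namely the BSD conjecture in general and the boundedness of ranks in characteristic zero. The BSD conjecture was already known for the curves considered here. The new results are the ranks, the generators, and the class number formula.

\subsection*{Historical background}

Unbounded ranks were found by Tate and Shafarevich \cite{TS} for isotrivial elliptic curves and by Ulmer \cite{U02} for non-isotrivial ones. Berger \cite{Be} constructed towers of surfaces dominated by products of curves. Ulmer \cite{U13} described their Mordell--Weil groups by homomorphisms of Jacobians and obtained explicit points from the graph of a Frobenius map. Occhipinti \cite{Oc} used Frobenius endomorphisms in this setting to obtain large ranks. The passage from graphs to points below is theirs. The relation between Tate--Shafarevich groups and discriminants of groups of homomorphisms goes back to Milne \cite{Mi}.

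Ulmer \cite{U14} proved a class number formula for the Legendre curve. The memoir \cite{B+} extended it to $y^r=x^{r-1}(x+1)(x+t)$. Its authors also considered the hyperelliptic curves $y^2=x^{n+1}h(x)h(t/x)$ of odd genus $n$ \cite[\S1.6, Appendix A]{B+}. They found $d$ points, and for $h$ split they bounded the rank between $d-1$ and $n^2d$. They asked for the exact rank and for the relation with the Tate--Shafarevich group, which they suspected might be more complicated. Both families belong to the family $y^r=h(x)h(t/x)$ of Ulmer and Voloch \cite{UV}, who showed that the associated surfaces are dominated by products of curves.

\subsection*{The main results}

Let $q$ be a power of a prime $p$, let $r$ be a prime, and suppose $r\mid d\mid q+1$. Put $k=\F_{q^2}$, $K=k(u)$, and $t=u^d$. Let $h\in\F_q[x]$ be squarefree of odd degree $n$ prime to $r$, with $h(0)\neq0$. Let $C$ be the smooth projective curve over $K$ with affine model
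\[
y^r=h(x)h(t/x).
\]
It has genus $n(r-1)$, and we write $J$ for its Jacobian. For odd $j>0$, the equations
\begin{equation*}
D_j:\qquad x^{(q^j+1)/d}=u,\qquad y=h(x)^{(q^j+1)/r}
\end{equation*}
define an effective divisor on $C$. Let $D_{-j}$ be its image under the involution $\iota(x,y)=(t/x,y)$. Using the point at infinity as base point, let $V\subset J(K)$ be generated by the $D_j$ with $j$ odd and $2-n\le j\le n$, together with their images under $(u,y)\mapsto(\zeta u,\eta y)$ for $\zeta\in\mu_d$ and $\eta\in\mu_r$.

For $i\in\Z/d\Z$ and $0<j<r$, let $a(i,j)$ be the number of integers $m\equiv i\pmod d$ with $0<m<jnd/r$. Set
\[
e=\sum_{i,j}\Big\lfloor \tfrac12\big(a(i,j)-a(-i,r-j)\big)^2\Big\rfloor .
\]
If $r=2$ or $n=1$, every $a(i,j)$ equals $(n\pm1)/2$, so $e=0$.

\begin{introthm}\label{thm:main}
Suppose that $h$ is irreducible over $\F_q$.
\begin{enumerate}
\item The rank of $J(K)$ is $(r-1)(nd-2)$.
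\item The index of $V$ in $J(K)$ is finite and prime to $r$.
\item We have $|\sha(J/K)|=q^e\,[J(K):V]^2$. In particular, for $r=2$,
\[
|\sha(J/K)|=[J(K):V]^2 .
\]
\end{enumerate}
\end{introthm}

For $h=x+1$ and $d=q+1$, this recovers the rank and the class number formula of \cite{B+} for prime $r$. For $n>1$ the index need not be a power of $p$. Proposition~\ref{prop:ell} identifies its prime divisors away from $prd$.

\begin{introthm}\label{thm:general}
For every $h$ as above, irreducible or not,
\[
\rk J(K)\ge(r-1)(nd-2).
\]
Equality holds if and only if $V$ has finite index. In that case $|\sha(J/K)|$ and $q^e[J(K):V]^2$ agree up to a power of $r$.
\end{introthm}

For the hyperelliptic curves of \cite{B+}, this raises the lower bound from $d-1$ to $nd-2$. Dividing by $\iota$ gives curves of every genus.

\begin{introthm}\label{thm:genus}
Let $p$ be odd, $g\ge1$, and $r=2$. Let $h\in\F_p[x]$ be irreducible of degree $2g+1$, and let $A$ be the Jacobian of $C/\iota$, a curve of genus $g$ defined over $\F_p(t)$. Take $q=p^\nu$ with $\nu$ prime to $2g+1$, and $d=q+1$. Then the images of $D_1,D_3,\dots,D_{2g-1}$ and their translates by $\mu_d$ form a basis of $A(K)\otimes\Q$. We have
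\[
\rk A(K)=gd,\qquad \rk A(\F_p(u))=g\sum_{m\mid d}\frac{\varphi(m)}{o_p(m)}\ge\frac{gd}{2\nu},
\]
where $o_p(m)$ is the order of $p$ modulo $m$.
\end{introthm}

\subsection*{Overview of the paper}

Section~\ref{s:curve} interprets the $D_j$ as graphs of powers of Frobenius and finds relations among them. Section~\ref{s:descent} proves their independence modulo a prime above $r$ when $h$ is irreducible. Section~\ref{s:model} computes the invariants of a regular model, and Section~\ref{s:heights} computes the heights. The statements on ranks are proved in Section~\ref{s:L}, and those on $\sha$ in Section~\ref{s:sha}.

\subsection*{Notation}

We put $G=\mu_d\times\mu_r\subset k^\times\times k^\times$ and $R=\Z[G]$. We fix a generator $\tau$ of $\mu_r$ and write
\[
\mathsf N=1+\tau+\dots+\tau^{r-1},\qquad O=\Z[\tau]/(\mathsf N),\qquad \lambda=1-\tau .
\]
Thus $O$ is the $r$-th cyclotomic ring and $O/\lambda=\F_r$. The set of odd integers $j$ with $2-n\le j\le n$ is denoted $\Omega$. It has $n$ elements. Cohomology is taken over $\kbar$, with coefficients in $\overline\Q_\ell\cong\C$ for a prime $\ell\ne p$.

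\section{The curve, Frobenius divisors, and relations}\label{s:curve}

In this section we define the subgroup $V$ and a module $M$, given by generators and relations, that maps onto it.

\subsection{The visible subgroup}

The map $x:C\to\P^1$ is totally ramified at the $2n$ points with $y=0$ and at two rational points $Q_0$, $Q_\infty$ over $0$, $\infty$. It is unramified elsewhere, which gives the genus. The class of $Q_0-Q_\infty$ is killed by $r$.

For odd $j$, put $m_j=(q^{|j|}+1)/d$. If $j>0$ and $x^{m_j}=u$, then $t/x=x^{q^j}$, so $h(x)h(t/x)=h(x)^{q^j+1}$. Hence $D_{\pm j}$ are divisors of degree $m_j$ on $C$. Set
\[
P_j=[D_j-m_jQ_\infty]\in J(K).
\]
The automorphisms $(x,u,y)\mapsto(x,\zeta u,\eta y)$ make $J(K)$ an $R$-module, and $V=\sum_{j\in\Omega}RP_j$. The element $\mathsf N$ kills $J(K)$, because $C/\mu_r=\P^1$.

\subsection{An auxiliary curve}

Let $\CC$ be the smooth projective curve $w^r=h(z^d)$ over $\F_q$, and let $B$ be its Jacobian. The group $G$ acts over $k$ by $(z,w)\mapsto(\zeta z,\eta w)$. The $q$-power Frobenius $\Phi$ satisfies $\Phi\gamma=\gamma^{-1}\Phi$ for $\gamma\in G$.

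Write $H=T_\ell B\otimes\overline\Q_\ell=\bigoplus_\theta H_\theta$, where $\theta$ runs over the characters of $G$ that are non-trivial on $\mu_r$. The other eigenspaces vanish. All sums and products over $\theta$ below are over these $(r-1)d$ characters.

The tame cover $\CC\to\CC/G=\P^1$ has inertia group $\mu_r$ over each root of $h$. Over $0$ and $\infty$ its inertia groups are
\[
G_0=\mu_d\times1,\qquad G_\infty=\{(\zeta,\zeta^{nd/r}):\zeta\in\mu_d\}.
\]
Call $\theta$ \emph{special} if it is trivial on $G_0$ or on $G_\infty$. It cannot be trivial on both, so there are $2(r-1)$ special characters. The dimension $n_\theta$ of $H_\theta$ is the number of points at which $\theta$ ramifies, minus two. Thus $n_\theta=n-1$ for special $\theta$, and $n_\theta=n$ otherwise. In particular,
\begin{equation}\label{eq:dim}
\sum_\theta n_\theta=(r-1)(nd-2).
\end{equation}

The operator $U=\Phi^2/q$ commutes with $G$. Let $E_\theta$ be the multiset of its eigenvalues on $H_\theta$. They have absolute value $1$ by Weil's theorem.

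\begin{lemma}\label{lem:inv}
The multiset $E_\theta$ is stable under $\epsilon\mapsto\epsilon^{-1}$.
\end{lemma}

\begin{proof}
The isomorphism $\Phi:H_\theta\to H_{\bar\theta}$ commutes with $U$. The Weil pairing puts the same two spaces in duality and is preserved by $U$.
\end{proof}

We say that $h$ is \emph{regular} if no $E_\theta$ has a repeated element.

\subsection{Graphs of Frobenius}

Let $\gamma\in G$ act on $\CC\times\CC$ by $(\gamma,\gamma^{-1})$. The functions
\[
x_1=z_1^d,\qquad x_2=z_2^d,\qquad u=z_1z_2,\qquad y=w_1w_2
\]
are invariant. If $\CC^\circ\subset\CC$ is the locus $z\ne0,\infty$, they identify $(\CC^\circ\times\CC^\circ)/G$ with the normal surface
\[
S:\qquad x_1x_2=u^d\neq0,\qquad y^r=h(x_1)h(x_2).
\]
Indeed, the map to $S$ is finite of degree $rd$. It is \'etale outside finitely many points. With $x=x_1$, the generic fiber of $S$ over the $u$-line is $C\setminus\{Q_0,Q_\infty\}$.

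For odd $j>0$, let $\Gamma_j$ be the graph of $\Phi^j$ and let $\Gamma_{-j}$ be its transpose. These curves are $G$-stable. On $\Gamma_j$ we have $u=z_1^{q^j+1}$ and $y=w_1^{q^j+1}$, which are the equations of $D_j$. The exchange of the two factors induces $\iota$. Hence for every odd $j$, the pull-back of $\gamma D_j$ is $(1\times\gamma)\Gamma_j$. This correspondence induces the endomorphism $\gamma\phi_j$ of $B$, where
\[
\phi_j=\Phi^j,\qquad \phi_{-j}=q^j\Phi^{-j}\qquad(j>0).
\]

\subsection{Relations}

Let $\Sigma_0,\Sigma_\infty\in R$ be the sums of the elements of $G_0$ and $G_\infty$.

\begin{prop}\label{prop:rel}
For each $v\in\{0,\infty\}$ there are $c_{v,j}\in\Z[\tau]$, with $c_{v,n}=1$, such that
\[
\lambda\,\Sigma_v\sum_{j\in\Omega}c_{v,j}P_j=0 .
\]
\end{prop}

\begin{proof}
Take $v=0$. Let $\CC_1=\CC/G_0$ be the curve $w^r=h(x)$, with Jacobian $B_1$. Its Tate module has rank $n-1$ over $O\otimes\Z_\ell$. The traces of the $\tau^a\Phi^{2b}$ are integers, so the characteristic polynomial of $\Phi^2$ over this ring has the form $\sum_{i=0}^{n-1}b_iT^{n-1-i}$ with $b_i\in O$ and $b_0=1$. Lemma~\ref{lem:inv} gives $b_i=\pm q^{2i-n+1}b_{n-1-i}$.

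Multiplying the Cayley--Hamilton identity on the right by $\Phi^{2-n}$, we find $\sum_i b_i\Phi^{n-2i}=0$. When $2i>n$, the coefficient $b_i$ is divisible by $q^{2i-n}$. So the identity can be written $\sum_{j\in\Omega}c_j\phi_j=0$ in $\End(B_1)$, with $c_j\in\Z[\tau]$ and $c_n=1$.

Let $Z=\sum c_j\Gamma_j$ be the corresponding divisor on $\CC_1\times\CC_1$. Since it induces the zero endomorphism, over $\kbar$ we have
\[
Z=\dv(F)+Z_1\times\CC_1+\CC_1\times Z_2
\]
for a function $F$ and divisors $Z_1,Z_2$. The divisor $Z$ is invariant under $(\tau,\tau^{-1})$, so the classes of $Z_1$ and $Z_2$ are fixed by $\tau$. By Hilbert's Theorem~90 we may take the divisors themselves to be fixed. Then $F$ is an eigenfunction of $(\tau,\tau^{-1})$. After multiplying $F$ by a power of $w_1$ and adjusting $Z_1$, we may assume that $F$ is invariant.

The identity now descends to the quotient surface, whose generic fiber over the $t$-line is $C$. There $\Gamma_j$ gives the divisor $\Sigma_0D_j$, and the last two terms give a divisor fixed by $\tau$. The points $Q_0$ and $Q_\infty$ are also fixed by $\tau$. Hence $\lambda$ kills $\Sigma_0\sum c_jP_j$.

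For $v=\infty$, use the substitution $(x,u,y)\mapsto(x^{-1},u^{-1},yu^{-nd/r})$. It carries $C$ and the $D_j$ to the same objects for the polynomial $x^nh(1/x)$. It exchanges $G_0$ with $G_\infty$ and $Q_0$ with $Q_\infty$. The change of base point does not matter, since $\lambda$ kills $Q_0-Q_\infty$.
\end{proof}

Let $M$ be the $R$-module with generators $\mathbf p_j$ $(j\in\Omega)$ and relations
\[
\mathsf N\mathbf p_j=0,\qquad \lambda\Sigma_v\sum_jc_{v,j}\mathbf p_j=0\quad(v=0,\infty).
\]
The map $\mathbf p_j\mapsto P_j$ is a surjection $M\to V$. The three summands of the ideal
\[
I=R\mathsf N\oplus R\lambda\Sigma_0\oplus R\lambda\Sigma_\infty
\]
involve disjoint sets of characters. Taking the coefficient of $\mathbf p_n$ therefore gives an exact sequence
\begin{equation}\label{eq:M}
0\to(R/\mathsf N)^{n-1}\to M\to R/I\to0 .
\end{equation}
So the $\theta$-part of $M\otimes\C$ has dimension $n_\theta$. A basis is given by the $\mathbf p_j$ with $j\in\Omega_\theta$, where $\Omega_\theta=\Omega\setminus\{n\}$ for special $\theta$ and $\Omega_\theta=\Omega$ otherwise.

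\begin{lemma}\label{lem:tor}
The torsion subgroup of $M$ is an $r$-group.
\end{lemma}

\begin{proof}
The group $R/\mathsf N=O[\mu_d]$ is torsion-free. The group $R/I$ is the quotient of $O^d$ by the vectors $\lambda(1,1,\dots,1)$ and $\lambda(1,\omega,\dots,\omega^{d-1})$, where $\omega\in O$ is a primitive $r$-th root of unity. Their first $2\times2$ minor is a unit in $O[1/r]$. Now apply \eqref{eq:M}.
\end{proof}

\section{Descent}\label{s:descent}

Throughout this section $h$ is irreducible over $\F_q$. Since $n$ is odd, it remains irreducible over $k$. We use a descent map as in \cite{PS} and \cite[Chapter~2]{B+}.

\begin{prop}\label{prop:descent}
The $nd$ classes $\gamma P_j$, with $\gamma\in G_0$ and $j\in\Omega$, are linearly independent in the $\F_r$-vector space $J(K)/\lambda J(K)$.
\end{prop}

\begin{proof}
Let $\alpha\in\kbar$ be a root of $h$, and put $f=1-\alpha/x$. The divisor of $f$ is divisible by $r$. By Weil reciprocity, evaluation of $f$ on divisors defines a homomorphism
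\[
J(K)\to\kbar(u)^\times/\kbar(u)^{\times r}.
\]
It kills $\lambda J(K)$, because $f$ is fixed by $\tau$. We have $f(Q_\infty)=1$, and for $j>0$,
\[
f(D_j)=1-\frac{\alpha^{m_j}}{u},\qquad f(D_{-j})=1-\frac{\alpha^{m_j}}{u^{q^j}} .
\]
So for each odd $j$, positive or negative, $f(D_j)$ has no pole and exactly one zero $u_j$ in $\kbar^\times$. The order of this zero is prime to $r$, and
\[
u_j^d=\alpha\cdot\alpha^{q^j}.
\]
For $\gamma=(\zeta,1)$, the zero of $f(\gamma D_j)$ is $\zeta u_j$.

The elements of $\Omega$ are $n$ consecutive odd integers, so they are distinct modulo $n$. The conjugates $\alpha^{q^j}$ are therefore distinct, and so are the $nd$ points $\zeta u_j$. Taking orders of vanishing at these points proves the independence.
\end{proof}

\begin{lemma}\label{lem:lambda}
The space $J(K)[\lambda]$ has dimension $2$ over $\F_r$, and $\rk V\ge(r-1)(nd-2)$.
\end{lemma}

\begin{proof}
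The geometric kernel of $\lambda$ has order $r^{2n}$ and is generated by differences of ramification points \cite[\S6]{PS}. The divisor of $y$ expresses $n(Q_0-Q_\infty)$ in terms of the $2n$ points with $y=0$, so these points give a basis. Galois permutes them with two orbits, which proves the first claim.

A finitely generated $O$-module $X$ satisfies
\begin{equation}\label{eq:O}
\dim X/\lambda X=\rk_OX+\dim X[\lambda].
\end{equation}
For $X=V$, the left side is at least $nd$ by Proposition~\ref{prop:descent}. Hence $\rk_OV\ge nd-2$.
\end{proof}

\section{A regular model and its invariants}\label{s:model}

We return to general $h$ and compute the geometric terms of the BSD formula.

\subsection{Bad fibers}

Complete $x_1x_2=u^d$ to a conic bundle in $\P^1\times\P^1\times\P^1_u$. Normalize it in $k(S)$, and let $\XX\to\P^1_u$ be the minimal resolution of the result. This is a regular proper model of $C$.

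Let $c_v$ be the number of rational components of the N\'eron model of $J$ at $v$. We use Raynaud's theorem \cite[9.6, Theorem~1]{BLR} in the following form. Omit one component of multiplicity one from a fiber of $\XX$. Then the geometric component group is the discriminant group of the lattice spanned by the other components.

\begin{prop}\label{prop:tam}
Let $s$ be the number of closed points of the $k$-scheme defined by $h(x_1)=h(x_2)=0$ and $x_1x_2=u^d$. Then
\[
\prod_vc_v=r^{s+2}d^{2r-2}.
\]
If $h$ is irreducible, then $s=nd$.
\end{prop}

\begin{proof}
Near $u=0$, the divisor of $h(x_1)h(x_2)$ is \'etale over the base and avoids the node of the conic. Over the node the cover is \'etale. Its $r$ points there are $k$-rational, because $h(0)\in\F_q$ is an $r$-th power in $k$. They are singularities of type $A_{d-1}$.

So the fiber of $\XX$ at $0$ consists of two smooth curves joined by $r$ chains of $d-1$ lines. All components are reduced and defined over $k$. The dual graph has $rd^{r-1}$ spanning trees, so $c_0=rd^{r-1}$. The substitution at the end of the proof of Proposition~\ref{prop:rel} gives $c_\infty=rd^{r-1}$.

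Before resolution, every other fiber is geometrically integral. The only singularities of the surface on these fibers are the points where $h(x_1)=h(x_2)=0$. There $h(x_1)$ and $h(x_2)$ are local coordinates on the conic bundle, so the singularity has type $A_{r-1}$. The two ends of its exceptional chain meet the strict transforms of $h(x_1)=y=0$ and $h(x_2)=y=0$ respectively, so Galois does not reverse the chain. The component group is thus the permutation module over $\F_r$ on the singular points in the fiber. These places contribute $r^s$.

If $h$ is irreducible, a product of two of its roots lies in $\F_{q^n}$. It is a $d$-th power in $\F_{q^{2n}}$, since $d\mid q^n+1$. Hence all $n^2d$ geometric singular points have degree $n$ over $k$.
\end{proof}

\subsection{Comparison with a product of curves}

Put $Y=(\CC\times\CC)/G$. It is birational to $\XX$ and has tame quotient singularities, which are rational. Since $\CC/G=\P^1$, we have $H^1(\XX)=0$ and $H^1(\XX,\OO)=0$. Write $p_g=\dim H^2(\XX,\OO)$.

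\begin{lemma}\label{lem:pg}
We have $2p_g=e+\sum_\theta\lceil n_\theta^2/2\rceil$.
\end{lemma}

\begin{proof}
The forms $z^{m-1}w^{-j}dz$, with $0<j<r$ and $0<m<jnd/r$, are a basis of $H^0(\CC,\Omega^1_\CC)$. So the dimensions $a_\theta$ of its eigenspaces are the numbers $a(i,j)$, and $a_\theta+a_{\bar\theta}=n_\theta$. Taking invariants on $\CC\times\CC$ gives $p_g=\sum a_\theta^2$. Therefore
\[
2p_g=\sum_\theta\big(a_\theta^2+a_{\bar\theta}^2\big)=\sum_\theta\tfrac12\big(n_\theta^2+(a_\theta-a_{\bar\theta})^2\big).
\]
The two squares in the last expression have the same parity, and the lemma follows.
\end{proof}

Let $W\subset H^2(\XX)$ be the orthogonal complement of the section $Q_\infty$ and the components of fibers.

\begin{lemma}\label{lem:W}
Pull-back gives a Frobenius-equivariant isomorphism
\[
W\cong\big(H^1(\CC)\otimes H^1(\CC)\big)^G
\]
that multiplies the intersection form by $rd$. It sends the projection of $\gamma D_j$ to the middle K\"unneth component of $(1\times\gamma)\Gamma_j$.
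\end{lemma}

\begin{proof}
Both $\XX$ and $Y$ contain the smooth locus $S'$ of $S$. Choose a common resolution that is an isomorphism over $S'$. In the $H^2$ of each of the three surfaces, consider the orthogonal complement of the curves disjoint from $S'$. Pull-back identifies these three spaces, and respects the projections of curves meeting $S'$.

On $Y$, the curves disjoint from $S'$ are images of fibers of the two projections of $\CC\times\CC$, and both kinds occur. The complement is therefore $(H^1\otimes H^1)^G$.

On $\XX$, they are the sections $Q_0$ and $Q_\infty$, all components over $0$ and $\infty$, and all but one component of every other fiber. Since $Q_0-Q_\infty$ is torsion in $J(K)$, the complement is $W$.
\end{proof}

\section{Heights on the visible subgroup}\label{s:heights}

We use the $\Q$-valued height pairing, which is the N\'eron--Tate pairing divided by $\log|k|$. It is minus the intersection pairing of the projections to $W$ \cite[\S4]{CRM}.

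\subsection{The pairing}

\begin{prop}\label{prop:height}
For $\gamma,\gamma'\in G$ and odd $i,j$,
\[
\langle\gamma P_i,\gamma'P_j\rangle=\frac1{rd}\sum_\theta\theta(\gamma)\overline{\theta(\gamma')}\,\mathsf H_\theta(i,j),
\qquad
\mathsf H_\theta(i,j)=q^{(|i|+|j|)/2}\sum_{\epsilon\in E_\theta}\epsilon^{(i-j)/2}.
\]
\end{prop}

\begin{proof}
If two correspondences induce $\beta,\beta'\in\End(B)$, their middle K\"unneth components have intersection number $-\tr(\beta\beta'^\dagger\mid H)$, where $\dagger$ is the Rosati involution. We have $\gamma^\dagger=\gamma^{-1}$ and $\Phi^\dagger=q\Phi^{-1}$. Hence $\phi_i\phi_j^\dagger=q^{(|i|+|j|)/2}U^{(i-j)/2}$. Now apply Lemma~\ref{lem:W}.
\end{proof}

Thus $\mathsf H_\theta$ is the Gram matrix of the vectors $\big(q^{|j|/2}\epsilon^{(j-1)/2}\big)_{\epsilon\in E_\theta}$ in $\C^{n_\theta}$. For $j\in\Omega$ the exponents $(j-1)/2$ are consecutive integers, so these vectors form a rescaled Vandermonde matrix. Since the height pairing is positive definite, we obtain
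\begin{equation}\label{eq:rankV}
\rk V=\sum_\theta\#\{\text{distinct elements of }E_\theta\}.
\end{equation}
Moreover $\sum_{j\in\Omega_\theta}|j|=\lceil n_\theta^2/2\rceil$. Writing $E_\theta=\{\epsilon_1,\dots,\epsilon_{n_\theta}\}$, we get
\begin{equation}\label{eq:vdm}
\det\big(\mathsf H_\theta(i,j)\big)_{i,j\in\Omega_\theta}=q^{\lceil n_\theta^2/2\rceil}\Delta_\theta,
\qquad
\Delta_\theta=\prod_{a\ne b}(1-\epsilon_a/\epsilon_b).
\end{equation}

\begin{prop}\label{prop:regular}
If $h$ is irreducible, then it is regular.
\end{prop}

\begin{proof}
Lemma~\ref{lem:lambda} and \eqref{eq:dim} give $\rk V\ge\sum n_\theta$. Compare with \eqref{eq:rankV}.
\end{proof}

\subsection{Discriminants}

For a finitely generated abelian group $X$ with a positive definite form on $X\otimes\mathbb R$, put
\[
\delta(X)=\det(X/X_\tor)\big/|X_\tor|^2.
\]
This is multiplicative in short exact sequences, if the quotient is given the form on the orthogonal complement of the subgroup.

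Suppose that $h$ is regular. By \eqref{eq:rankV}, the surjection $M\to V$ has finite kernel, so the height pairing is positive definite on $M\otimes\mathbb R$.

\begin{prop}\label{prop:disc}
If $h$ is regular, then
\[
\delta(M)=r^{-nd-2}\,d^{\,2-2r}\prod_\theta q^{\lceil n_\theta^2/2\rceil}\Delta_\theta .
\]
\end{prop}

\begin{proof}
Give $R$ the form for which $G$ is an orthonormal basis. The idempotent $\pi_\theta\in R\otimes\C$ of $\theta$ then has squared length $1/(rd)$. The three summands of $I$ are orthogonal. The first has determinant $r^d$. Each of the other two is the root lattice $A_{r-1}$ with its form multiplied by $d$, and has determinant $rd^{r-1}$. Hence
\[
\delta(R/\mathsf N)=r^{-d},\qquad \delta(R/I)=r^{-d-2}d^{\,2-2r}.
\]

Consider the auxiliary form on $M$ for which the vectors $\pi_\theta\mathbf p_j$ $(j\in\Omega_\theta)$ are orthogonal of squared length $1/(rd)$. It induces the forms just used on the outer terms of \eqref{eq:M}. Its discriminant is therefore $r^{-nd-2}d^{\,2-2r}$. By Proposition~\ref{prop:height}, passing to the height pairing multiplies the discriminant by the product of the determinants \eqref{eq:vdm}.
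\end{proof}

\section{The $L$-function and the rank}\label{s:L}

In this section we express the $L$-function through the multisets $E_\theta$ and deduce the statements on ranks.

\subsection{The BSD conjecture for $J$}

Since $H^1(\XX)=0$, the $L$-function of $J/K$ is the polynomial $L(T)=\det(1-T\,\mathrm{Fr}_k\mid W)$ \cite[\S6]{CRM}. By Lemma~\ref{lem:W}, the eigenvalues of $\mathrm{Fr}_k$ on $W$ are the numbers $q^2\epsilon\epsilon'$ with $\epsilon,\epsilon'\in E_\theta$. Lemma~\ref{lem:inv} then gives
\begin{equation}\label{eq:L}
L(T)=\prod_\theta\ \prod_{\epsilon,\epsilon'\in E_\theta}\big(1-q^2T\,\epsilon/\epsilon'\big).
\end{equation}
If the curve $w^r=h(x)$ is not supersingular, some of the ratios $\epsilon/\epsilon'$ are not roots of unity.

The surface $\XX$ is dominated by a product of curves, so it satisfies the Tate conjecture \cite{Ta}. This implies the full BSD conjecture for $J$ \cite{KT}; see \cite[\S\S5.2, 7.2, 7.3]{B+} for the normalization used here. That is, $\sha=\sha(J/K)$ is finite, the rank $\rho$ of $J(K)$ is the order of $L(T)$ at $T=q^{-2}$, and
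\begin{equation}\label{eq:BSD}
\lim_{T\to q^{-2}}\frac{L(T)}{(1-q^2T)^{\rho}}=|\sha|\cdot\delta(J(K))\cdot|k|^{-p_g}\prod_vc_v .
\end{equation}
The exponent of $|k|$ is the Euler characteristic of the Lie algebra of the N\'eron model. That sheaf is the first higher direct image of $\OO_\XX$, so its Euler characteristic is $1-\chi(\OO_\XX)=-p_g$.

\subsection{Ranks}

Let $\mu_\theta(\epsilon)$ be the multiplicity of $\epsilon$ in $E_\theta$. By \eqref{eq:rankV} and \eqref{eq:L},
\begin{equation}\label{eq:ranks}
\rk V\ \le\ \sum_\theta n_\theta\ \le\ \sum_\theta\sum_{\epsilon\in\C}\mu_\theta(\epsilon)^2=\rk J(K).
\end{equation}
Each inequality is an equality exactly when $h$ is regular. With \eqref{eq:dim}, this proves the first two assertions of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
By Proposition~\ref{prop:regular} and \eqref{eq:ranks}, both $V$ and $J(K)$ have rank $(r-1)(nd-2)$. By Lemma~\ref{lem:lambda} and \eqref{eq:O}, the space $J(K)/\lambda J(K)$ has dimension $nd$. Proposition~\ref{prop:descent} shows that $V$ maps onto it. So $\lambda$ is surjective on the finite $O$-module $J(K)/V$, whose order is therefore prime to $r$.
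\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Here $n=2g+1$, and $h$ remains irreducible over $\F_q$. The function $h(x)h(t/x)$ is a squarefree polynomial of degree $n$ in $x+t/x$, so $C/\iota$ has genus $g$. Pull-back identifies $A(K)\otimes\Q$ with the $\iota$-invariants in $J(K)\otimes\Q$. It sends the image of $\gamma D_j$ to $\gamma(P_j+P_{-j})$. Since $M\otimes\Q=V\otimes\Q$, sequence \eqref{eq:M} shows that these $gd$ elements, for $\gamma\in\mu_d$ and odd $j$ with $0<j\le n-2$, are independent.

The $\iota$-invariant part of $W$ is the sum of the exterior squares of the $d$ eigenspaces of $H^1(\CC)$. The elements of $E_\theta$ are distinct, so at most $\lfloor n_\theta/2\rfloor=g$ unordered pairs of them have product $1$. Hence $\rk A(K)\le gd$, and our elements form a basis.

The divisors $D_j$ are defined over $\F_p(u)$. So the $p$-power map on constants permutes the basis through its action on $\mu_d$. The rank over $\F_p(u)$ is the number of orbits on the basis, and each orbit has length at most $2\nu$.
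\end{proof}

\section{The index and the Tate--Shafarevich group}\label{s:sha}

We now compare the discriminant of $M$ with the leading coefficient of the $L$-function.

\subsection{The class number formula}

\begin{prop}\label{prop:cnf}
Suppose that $h$ is regular, and let $\kappa$ be the order of the kernel of $M\to V$. Then $\kappa$ is a power of $r$, and
\[
\kappa^2\,|\sha|=q^e\,r^{nd-s}\,[J(K):V]^2 .
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:tor}. Multiplicativity of $\delta$ gives
\[
\delta(J(K))=\kappa^2\,\delta(M)\big/[J(K):V]^2 .
\]
By \eqref{eq:L}, the left side of \eqref{eq:BSD} is $\prod_\theta\Delta_\theta$, which is not zero. Substituting Propositions~\ref{prop:tam} and~\ref{prop:disc} on the right side gives
\[
\prod_\theta\Delta_\theta=\frac{\kappa^2|\sha|}{[J(K):V]^2}\;r^{s-nd}\,q^{-2p_g}\prod_\theta q^{\lceil n_\theta^2/2\rceil}\Delta_\theta .
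\]
The factors $\Delta_\theta$ cancel. By Lemma~\ref{lem:pg}, the remaining power of $q$ is $q^{-e}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
For irreducible $h$ we have $s=nd$, so
\[
\kappa^2|\sha|=q^e[J(K):V]^2 .
\]
By part (2), the right side is prime to $r$. Since $\kappa$ is a power of $r$, it equals $1$.
\end{proof}

\subsection{Complement: primes dividing the index}

\begin{prop}\label{prop:ell}
Suppose that $h$ is regular, and let $\ell\nmid prd$ be prime. Then $\ell$ divides $|\sha|$ if and only if $G$ and $\Phi^2$ have a common eigenspace of dimension at least two in $B[\ell]\otimes\overline\F_\ell$.
\end{prop}

\begin{proof}
The fibers of $S$ over the $u$-line are integral principal divisors. So after inverting $rd$,
\[
J(K)\cong\mathrm{Cl}(S)\cong\Pic(\CC^\circ\times\CC^\circ)^G .
\]
The group $\Pic(\CC^\circ\times\CC^\circ)$ is an extension of $\End_k(B)$ by $\Pic(\CC^\circ)^2$. The latter has no $G$-invariants once $rd$ is inverted, because $\CC^\circ/G=\mathbb G_m$. Hence
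\[
J(K)\otimes\Z_\ell\cong\{\beta\in\End_k(B)\otimes\Z_\ell:\ \beta\gamma=\gamma^{-1}\beta\text{ for all }\gamma\in G\}.
\]
This is a saturated submodule of $\End(T_\ell B)$. By the Cayley--Hamilton theorem, $V\otimes\Z_\ell$ corresponds to $\Z_\ell[G][\Phi^2]\,\Phi$. So $\ell\nmid[J(K):V]$ if and only if $\Z_\ell[G][\Phi^2]$ is saturated.

Extend scalars and decompose by characters. The condition becomes that, for each $\theta$, the operators $1,\Phi^2,\dots,\Phi^{2(n_\theta-1)}$ are independent on the $\theta$-eigenspace modulo $\ell$. This holds exactly when every eigenspace of $\Phi^2$ there is a line. Proposition~\ref{prop:cnf} transfers the result from the index to $\sha$.
\end{proof}

\begin{example}
Take $p=3$, $r=2$, $h=x^3-x^2+1$, $q=3^4$, and $d=82$. Then $J$ has dimension $3$ and rank $244$. On the elliptic curve $w^2=h(x)$, the $3$-power Frobenius has characteristic polynomial $T^2+T+3\equiv(T-1)(T-3)\pmod5$. Its fourth power $\Phi$ is therefore trivial on the $5$-torsion. So $5$ divides $[J(K):V]$, and $25$ divides $|\sha|$.
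\end{example}

\end{document}
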